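# Sharp counts of open negatively curved manifolds up to tangential homotopy equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi$ be the fundamental group of any finite aspherical complex. We prove that the complete $n$-manifolds with fundamental group $\pi$ and sectional curvatures in $[-\Lambda,-1]$ have $O(\Lambda^{D})$ tangential homotopy types, where $D$ is determined by the bounded cohomology of $\pi$. For large $n$ the exponent is attained by all word-hyperbolic and all geometrically finite groups that occur. Finiteness fails for some finitely presented groups. It also fails if one counts homeomorphism types, even in constant curvature.

## §1. Introduction

Complete negatively curved manifolds with isomorphic fundamental groups are homotopy equivalent, but in infinite volume they need have little else in common. Anderson [2] showed that the total space of every vector bundle over a closed negatively curved manifold has a complete metric of pinched negative curvature. Infinitely many tangent bundles arise in this way. We study how many remain once the pinching is fixed.

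Following Belegradek [3], write $\mathcal M_{a,b,\pi,n}$ for the class of $n$-manifolds with fundamental group $\pi$ that admit complete metrics of sectional curvature in $[a,b]$, where $a\le b<0$. A homotopy equivalence is *tangential* if it preserves stable tangent bundles. The class depends only on $\Lambda=a/b$. We denote the number of tangential homotopy types in it by $\nu(\pi,n,\Lambda)$.

The main theorem of [3] says that $\nu(\pi,n,\Lambda)$ is finite when $\pi$ has a finite $K(\pi,1)$, is not virtually nilpotent, and does not split over a virtually nilpotent group. The last two conditions can be traded for the assumption that all nilpotent subgroups have cohomological dimension $\le2$ [3, 1.2]. The proofs use compactness and, as noted in the sequel [4], give no explicit bound. We remove these hypotheses and obtain a bound.

Let $\mathcal H_k\subset H^{4k}(\pi;\mathbb R)$ be the group of classes that are both integral and bounded, and put
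$$D(\pi)=\sum_{k\ge1}2k\cdot\operatorname{rank}\mathcal H_k .$$
The rank of $\mathcal H_k$ is at most the Betti number $b_{4k}(\pi)$. Equality holds for word-hyperbolic groups [18].

**Theorem 1.1.** *Let $\pi$ be a group with $H_*(\pi;\mathbb Z)$ finitely generated, for example the fundamental group of a finite aspherical complex. For every $n$ there is $C$ such that*
$$\nu(\pi,n,\Lambda)\le C\Lambda^{D(\pi)}\qquad\text{for all }\Lambda\ge1 .$$

In particular, the finiteness hypothesis in the result on thickenings [3, 1.5] always holds. The exponent is optimal.

**Theorem 1.2.** *Let $\pi$ be as in 1.1, and let $\pi=\pi_1(B)$ for a complete manifold $B$ of pinched negative curvature. Assume that $B$ is geometrically finite, or that all nilpotent subgroups of $\pi$ have cohomological dimension $\le2$. Then for every sufficiently large $n$ there is $c>0$ such that*
$$\nu(\pi,n,\Lambda)\ge c\Lambda^{D(\pi)}\qquad\text{for all large }\Lambda .$$

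Thus for a word-hyperbolic group that occurs at all, and for large $n$, the count grows exactly like $\Lambda^{2b_4+4b_8+6b_{12}+\cdots}$. We do not determine the growth rate for small $n$, or when neither assumption of 1.2 holds.

One might hope to extend finiteness to all finitely presented groups, since this is true for locally symmetric manifolds [3, 1.4]. One might also hope for finitely many diffeomorphism types. Both statements are false.

**Theorem 1.3.** *For every $r$ there is a group $\pi$, having a $K(\pi,1)$ with finite $r$-skeleton, such that $\nu(\pi,n,\Lambda)$ is uncountable for some $n$ and $\Lambda$.*

**Theorem 1.4.**

1. *For every $n\ge4$ there are infinitely many pairwise non-homeomorphic convex-cocompact real hyperbolic $n$-manifolds with isomorphic fundamental groups.*
2. *There is a group $\pi$ that has a finite $K(\pi,1)$, is not virtually nilpotent, and does not split over a virtually nilpotent group, such that $\mathcal M_{-1-\epsilon,-1,\pi,4}$ contains infinitely many homeomorphism types for every $\epsilon>0$.*

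So the conclusion cannot be strengthened to homeomorphism finiteness even under the hypotheses of [3].

**Synopsis of the paper.** In §2 we bound Pontrjagin classes by the straightening method of Thurston and Gromov [14]. Section 3 is a quantitative form of Anderson's theorem, and §4 constructs bundles to which it applies. Theorems 1.1–1.3 are proved in §5. In §6 we define an invariant that is used in §§7–8 to prove 1.4.

## §2. Bounded cohomology and $\widetilde{KO}$-theory

For a real cohomology class $u$, let $\|u\|\in[0,\infty]$ be the infimum of the sup norms of singular cocycles representing $u$. The class is *bounded* if $\|u\|<\infty$. This quantity is a homotopy invariant, and products of bounded classes are bounded. A class with $\|u\|=0$ vanishes on every cycle, so it is zero. Hence, if $b_{4k}(\pi)<\infty$, the group $\mathcal H_k$ is a lattice in the finite-dimensional normed space that it spans.

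In a Hadamard manifold of curvature $\le-1$, straight simplices of dimension $j\ge2$ have volume at most a constant $v_j$ [14], [16]. Integration over straightened simplices therefore gives
$$\|[\omega]\|\le v_j\sup|\omega|\tag{2.1}$$
for any closed $j$-form $\omega$ on a complete manifold of curvature $\le-1$.

**Proposition 2.2.** *If $N$ is a complete $n$-manifold with sectional curvatures in $[-\Lambda,-1]$, then its real Pontrjagin classes satisfy $\|p_k(N)\|\le C(n)(\Lambda-1)^{2k}$ for $k\ge1$.*

*Proof.* Give $TN\oplus\mathbb R$ the linear connection
$$D_X(Y,f)=(\nabla_XY+fX,\ Xf+\langle X,Y\rangle).$$
Its curvature sends $(Z,f)$ to $(E(X,Y)Z,0)$, where
$$E(X,Y)Z=R(X,Y)Z+\langle Y,Z\rangle X-\langle X,Z\rangle Y .$$
The algebraic curvature tensor $E$ has sectional curvatures in $[1-\Lambda,0]$. By polarization, $|E|\le C(n)(\Lambda-1)$. The Chern–Weil form of $D$ that represents $p_k(N)$ is a homogeneous polynomial of degree $2k$ in $E$. Now apply (2.1). ∎

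**Corollary 2.3.** *If all $b_{4k}(\pi)$ are finite, there is $\epsilon=\epsilon(\pi,n)>0$ such that every manifold in $\mathcal M_{-1-\epsilon,-1,\pi,n}$ has zero rational Pontrjagin classes.*

*Proof.* The lattice $\mathcal H_k$ has no nonzero vectors of small norm. ∎

In [4, Theorem 1.2] this was proved for finitely presented groups whose nilpotent subgroups have cohomological dimension $\le2$.

**2.4. The Pontrjagin character.** Let $K$ be a connected finite-dimensional complex with finitely generated homology. By the Atiyah–Hirzebruch spectral sequence, $\widetilde{KO}(K)$ is finitely generated and the Pontrjagin character
$$\mathrm{ph}=(\mathrm{ph}_k):\widetilde{KO}(K)\otimes\mathbb Q\to\bigoplus_{k\ge1}H^{4k}(K;\mathbb Q)$$
is an isomorphism. Each $\mathrm{ph}_k$ is a rational polynomial in the Pontrjagin classes. Every stable class is represented by a bundle of any given rank $m\ge\dim K$.

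## §3. Metrics on vector bundles

**Proposition 3.1.** *For every $n$ there is $\epsilon>0$ with the following property. Let $B$ be complete with sectional curvatures in $[-1,-\delta]$, where $0<\delta\le\frac12$. Let $E\to B$ be a Euclidean vector bundle with $\dim E=n$, carrying a metric connection whose curvature satisfies $|\Omega|,|\nabla\Omega|\le\epsilon$. Then $E$ has a complete metric with sectional curvatures in $[-\frac32,-\delta]$.*

The point is that $\epsilon$ does not depend on $\delta$.

*Proof.* Identify each fiber, $O(m)$-equivariantly, with an open hemisphere of the unit sphere $S^m$. The connection defines a metric $g_0$ on $E$ for which $E\to B$ is a Riemannian submersion with totally geodesic fibers [7, 9.59]. Let $\rho$ be the fiberwise distance from the pole, and put $u=\cos\rho$, $s=\sin\rho$ and $g=u^{-2}g_0$.

The metric $g$ is complete. Indeed, the projection to $B$ is $1$-Lipschitz, and the fiberwise hyperbolic distance from the zero section is a $1$-Lipschitz function.

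For horizontal $X,Y$, O'Neill's tensor $A_XY$ is, up to a factor $\pm\frac12$, the Killing field of the fiber generated by $\Omega(X,Y)$. For unit vectors it has norm $O(\epsilon s)$, and its derivative along the fiber is $O(\epsilon)$. The vertical part of $(\nabla_ZA)_XY$, with $Z$ horizontal, is given in the same way by $\nabla_Z\Omega$, so it is $O(\epsilon s)$. O'Neill's formulas [7, 9.28] now give the components of the curvature tensor of $g_0$:

| vertical arguments | component |
|---|---|
| 0 | that of $B$, plus $O(\epsilon^2s^2)$ |
| 1 | $O(\epsilon s)$ |
| 2 | $O(\epsilon)$ |
| 3 | $0$ |
| 4 | that of the unit sphere |

Take a plane $\sigma$ with $g_0$-orthonormal basis $X+U$, $Y+V$, where $X,Y$ are horizontal and $U,V$ are vertical. After rotating the basis we may assume $\langle X,Y\rangle=\langle U,V\rangle=0$. Put
$$\omega_0=X\wedge Y,\qquad \omega_1=X\wedge V+U\wedge Y,\qquad \omega_2=U\wedge V .$$
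Then
$$\sum_i|\omega_i|^2=1,\qquad 2|\omega_0||\omega_2|\le|\omega_1|^2,\qquad |U|^2+|V|^2=|\omega_1|^2+2|\omega_2|^2 .$$
Thus $\sec_{g_0}(\sigma)=\kappa|\omega_0|^2+|\omega_2|^2+e$, where $\kappa\in[-1,-\delta]$ and
$$|e|\le C\epsilon\big(s^2+s|\omega_1|+|\omega_1|^2+|\omega_0||\omega_2|\big).$$
For $\epsilon$ small in terms of $n$, this gives $|e|\le\frac12(s^2+|\omega_1|^2)$.

The fibers are totally geodesic and $A_XY$ is tangent to the level sets of $u$. So $\operatorname{Hess}u$ equals $-u\,g_0$ on pairs of vertical vectors and vanishes when one argument is horizontal. The formula for a conformal change gives
$$\begin{aligned}\sec_g(\sigma)&=u^2\sec_{g_0}(\sigma)+u\operatorname{tr}_\sigma\operatorname{Hess}u-|\nabla u|^2\\&=u^2\big(\kappa|\omega_0|^2-|\omega_1|^2-|\omega_2|^2+e\big)-s^2 .\end{aligned}$$
Since $u^2+s^2=1$, this lies in $[-\frac32,-\delta]$. ∎

## §4. Realizing cohomology classes

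Throughout this section $B=X/\pi$ is complete with sectional curvatures in $[-\Lambda_0,-1]$. A $\Delta$-complex is given the path metric in which every simplex is regular with unit edges. The rounding of cocycles below is a standard device of quantitative topology. Compare the construction of Lipschitz maps to spheres in [11].

**Proposition 4.1.** *Let $\varphi:B\to Z$ be a Lipschitz map to a finite-dimensional $\Delta$-complex, and let $m\ge\max\{1,\dim Z\}$. There are positive integers $c,C$ with the following property.*

*Suppose $\ell$ is a positive integer, and for each $k\ge1$ the class $z_k\in H^{4k}(Z;\mathbb Z)$ is represented over $\mathbb R$ by a simplicial cocycle of sup norm $\le\ell^{4k}$. Then there is a rank $m$ bundle $\xi$ over $B$ with $\mathrm{ph}_k(\xi)=c\,\varphi^*z_k$ for all $k\ge1$, whose total space has a complete metric with sectional curvatures in $[-C\ell^2,-1]$.*

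*Proof.* All constants will be independent of $\ell$ and of the classes $z_k$.

*Step 1.* Let $Z_\ell$ be the $\ell$-fold edgewise subdivision of $Z$ [13]. After scaling by $\ell$, its simplices have finitely many shapes, independently of $\ell$. Integrate the Whitney form of the given real cocycle over the simplices of $Z_\ell$. This gives a real cocycle $w_k$ with $|w_k|\le C_1$ that represents $z_k$.

Write $w_k=y_k+\delta b_k$, with $y_k$ an integer cocycle in the class $z_k$. Then
$$y_k+\delta\lfloor b_k\rfloor=w_k-\delta(b_k-\lfloor b_k\rfloor)$$
is an integer cocycle representing $z_k$, and it is bounded by a constant $C_2$.

*Step 2.* Define a $\Delta$-complex $Y$ as follows. For $j\le\dim Z$, a $j$-simplex is a sequence of integer simplicial cocycles on $\Delta^j$, one in each positive degree $4k$, all bounded by $C_2$. Face maps are restrictions. The complex $Y$ is finite and connected, and it carries tautological classes $\iota_k\in H^{4k}(Y;\mathbb Z)$.

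The cocycles of Step 1 define a $C_3\ell$-Lipschitz map $\psi:Z\to Y$ with $\psi^*\iota_k=z_k$. By 2.4 there are an integer $c>0$ and a rank $m$ bundle over $Y$ with $\mathrm{ph}_k=c\,\iota_k$ for all $k\ge1$. Fix a Lipschitz classifying map from $Y$ to a compact Grassmannian $\mathrm{Gr}$, and embed $\mathrm{Gr}$ in a Euclidean space. The composition $f:B\to\mathrm{Gr}$ is $C_4\ell$-Lipschitz. Let $\xi$ be the bundle it classifies.

*Step 3.* Multiply distances in $B$ by $R\ell$, where $R$ is a large constant. The curvatures now lie in $[-1,-\delta]$ with $\delta=(R\ell)^{-2}\le\frac12$, and $f$ is $C_4/R$-Lipschitz. Lift $f$ to $X$ and put
$$F(x)=\int\chi(d(x,y))f(y)\,dy\Big/\int\chi(d(x,y))\,dy ,$$
where $\chi\ge0$ is smooth, equals $1$ near $0$, and is supported in $[0,1]$. The map $F$ descends to $B$. By Hessian and volume comparison, $|F-f|$, $|dF|$ and $|\nabla dF|$ are $O(1/R)$.

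Projecting $F$ to $\mathrm{Gr}$ gives a smooth map homotopic to $f$ with the same bounds. The pullback of the canonical connection has $|\Omega|,|\nabla\Omega|=O(R^{-2})$. Choose $R$ so that 3.1 applies, and rescale the resulting metric. ∎

The next lemma supplies $Z$. Recall that $B$ is *geometrically finite* if the thick part of its convex core is compact [10].

**Lemma 4.2.** *Let $\pi$ and $B$ be as in 1.2, with $\pi$ not virtually nilpotent. There is a Lipschitz map $\varphi$ from $B$ to a finite-dimensional $\Delta$-complex $Z$ with the following property. Every $u\in\mathcal H_k$ has a nonzero multiple of the form $\varphi^*z$, where $z\in H^{4k}(Z;\mathbb Z)$ is represented over $\mathbb R$ by a bounded simplicial cocycle.*

*Proof.* Let $X_0$ be the convex hull of the limit set if $B$ is geometrically finite, and let $X_0=X$ otherwise. Fix $\mu>0$ smaller than the Margulis constant. Each nontrivial element of $\pi$ lies in a unique maximal virtually nilpotent subgroup $P$, and $P$ is its own normalizer [3, 6.6]. Let $T_P(s)$ be the set of points moved less than $s$ by some nontrivial element of $P$. By the Margulis lemma, the sets $T_P(\mu)$ are pairwise disjoint.

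Put $r=\mu/100$. Choose a maximal $\pi$-invariant $r/2$-separated subset of $X_0\setminus\bigcup_PT_P(\mu/4)$. Cover $X_0$ by the open $r$-balls about its points, together with those $T_P(\mu/2)$ that meet $X_0$. This cover has bounded multiplicity and a positive Lebesgue number. Each ball is disjoint from its translates and meets at most one $T_P(\mu/2)$.

Let $\tilde Z$ be the nerve and $V$ its vertex set. The vertices of a simplex lie in distinct orbits. So, after ordering the orbits, $Z=\tilde Z/\pi$ is a finite-dimensional $\Delta$-complex. The action is free away from the vertices $T_P(\mu/2)$, whose stabilizers are the groups $P$.

Normalize the functions $\min\{1,d(\cdot,X\setminus U)\}$, for $U$ in the cover, to a partition of unity. Composing with the nearest point projection $X\to X_0$ gives an equivariant Lipschitz map $X\to\tilde Z$, and hence the map $\varphi$.

Let $j=4k$, and represent $u$ by a bounded homogeneous cocycle on $\pi^{j+1}$. Vertex stabilizers are amenable, so we can choose means $m_v$ on $\pi$ that depend equivariantly on $v\in V$. On one free orbit, take $m_{\gamma v}$ to be evaluation at $\gamma$. Applying $m_{v_0},\dots,m_{v_j}$ to the $j+1$ variables in a fixed order gives a bounded invariant cocycle $w$ on $V^{j+1}$. It extends the original cocycle, so it represents $u$ on the contractible complex of all tuples in $V$.

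Restriction of $w$ gives a bounded cocycle on $Z$. The image of $[w]$ in the equivariant cohomology $H^j_\pi(\tilde Z;\mathbb R)$ is the pullback of $u$, and $\varphi^*[w]=u$. It remains to arrange integrality.

Suppose that nilpotent subgroups have cohomological dimension $\le2$. Then $H^i(P)=0$ for $i\ge3$. Compare the exact sequences of $Z$ and $\tilde Z$ relative to the vertices $T_P(\mu/2)$. Since $j\ge4$, they show that $H^j(Z)\to H^j_\pi(\tilde Z)$ is an isomorphism over both $\mathbb Z$ and $\mathbb R$. Thus $[w]$ is integral.

Suppose instead that $B$ is geometrically finite. There are finitely many orbits of balls. Each $T_P(\mu/2)$ in the cover meets a ball, because $X_0$ is connected and $\pi\ne P$. So $Z$ is finite, and all its cocycles are bounded. The rational class $u$ lies in the image of $\varphi^*$ over $\mathbb R$, hence also over $\mathbb Q$. ∎

## §5. Main results

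**Proof of 1.1.** We may assume that $\pi$ has a finite-dimensional classifying complex $K$. For each $N\in\mathcal M_{-\Lambda,-1,\pi,n}$ choose a homotopy equivalence $f:K\to N$. The class of $f^*TN$ in $\widetilde{KO}(K)$ determines the tangential homotopy type of $N$. By 2.4, the real Pontrjagin classes determine this class up to the finite torsion subgroup.

By 2.2, $f^*p_k(N)$ is a point of the lattice $\mathcal H_k$ of norm at most $C(n)\Lambda^{2k}$. There are $O(\Lambda^{2k\operatorname{rank}\mathcal H_k})$ such points. Multiplying over $k$ gives the theorem. ∎

**Proof of 1.2.** If $\pi$ is virtually nilpotent, its bounded cohomology vanishes in positive degrees [14], so $D(\pi)=0$. Then 4.1 with $Z$ a point suffices.

Otherwise take $Z$ from 4.2, and let $n\ge\dim B+\max\{1,\dim Z\}$. For each $k$, choose classes on $Z$ as in 4.2 whose pullbacks form a basis of $\mathcal H_k\otimes\mathbb Q$. Proposition 4.1 applies to their integer combinations with coefficients at most $c_1\ell^{4k}$ in absolute value, for a fixed $c_1>0$. We obtain at least $c_2\ell^{2D(\pi)}$ bundles $\xi$ with distinct Pontrjagin characters, whose total spaces lie in $\mathcal M_{-C\ell^2,-1,\pi,n}$.

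The tangent bundle of the total space has character $\mathrm{ph}(TB)+\mathrm{ph}(\xi)$. By 2.2, its positive-degree part lies in $\bigoplus_k\mathcal H_k\otimes\mathbb R$. If two total spaces are tangentially homotopy equivalent, their characters lie in one orbit of $\operatorname{Aut}(\pi)$. This group preserves each lattice $\mathcal H_k$ and its norm, so it acts through a finite group. Hence there are at least $c_3\ell^{2D(\pi)}$ tangential homotopy types. Take the largest $\ell$ with $C\ell^2\le\Lambda$. ∎

**Remark 5.1.** If $B$ is closed, one can take $Z$ to be a smooth triangulation of $B$. Then 1.2 holds for all $n\ge2\dim B$.

**Proof of 1.3.** Choose $d=4k>r$. By Llosa Isenrich and Py [17, Theorem 1], there are a closed complex hyperbolic manifold $M$ of complex dimension $d$ and an epimorphism $\pi_1(M)\to\mathbb Z$ whose kernel $\pi$ has a $K(\pi,1)$ with finite $(d-1)$-skeleton. Let $B\to M$ be the corresponding cover, with deck transformation $T$. Lift a smooth triangulation of $M$ to $B$.

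For $j<d$ the space $H_j(B;\mathbb Q)$ is finite-dimensional, so $H_j(M;\mathbb Q(T))=0$. By Poincaré duality the same holds for $j>d$. Since $\chi(M)\ne0$, we get $H_d(M;\mathbb Q(T))\neq0$. Clearing denominators gives a finite $d$-cycle $y$ and a finitely supported integer $d$-cocycle $z$ on $B$ with $z(y)\ne0$.

Choose $q$ so large that the cocycles $T^{qi}z$, $i\in\mathbb Z$, have disjoint supports and vanish on $y$ for $i\ne0$. For $I\subset\mathbb Z$ put $z_I=\sum_{i\in I}T^{qi}z$. These cocycles are uniformly bounded. Evaluating on the cycles $T^{qi}y$ shows that their real classes are distinct.

Apply 4.1 with $Z=B$ and one fixed $\ell$. We obtain uncountably many bundles of one rank, with distinct $\mathrm{ph}_k$, whose total spaces have the same curvature bounds. Since $\operatorname{Aut}(\pi)$ is countable, the total spaces have uncountably many tangential homotopy types. ∎

## §6. An invariant of pairs of subgroups

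Let $N=X/\pi$ with $X$ homeomorphic to $\mathbb R^n$. Let $A,B\le\pi$ be the fundamental groups of closed aspherical manifolds $M_A,M_B$ with $\dim M_A+\dim M_B=n$. Choose equivariant maps $f:\tilde M_A\to X$ and $g:\tilde M_B\to X$. They are unique up to equivariant homotopy.

Suppose $A\cap B=1$. Then the set $\{(x,y):f(x)=g(y)\}$ is compact. To see this, let $C_A,C_B$ be compact sets whose translates cover $\tilde M_A,\tilde M_B$. The set
$$\Sigma=\{\gamma\in\pi: f(C_A)\cap\gamma g(C_B)\ne\emptyset\}$$
is finite. If $\gamma_1f(C_A)$ meets $\gamma_2g(C_B)$, with $\gamma_1\in A$ and $\gamma_2\in B$, then $\gamma_1^{-1}\gamma_2\in\Sigma$, and this product determines both factors. The same argument applies to equivariant homotopies.

We therefore get a mod $2$ intersection number $i_N(A,B)$. It is defined by pulling back the generator of $H^n(X\times X,\,X\times X\setminus\mathrm{diag};\mathbb Z/2)$ by $f\times g$ and evaluating on the fundamental class. It is independent of the choices, and it counts coincidences when these are transverse. For arbitrary $A,B$ as above put
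$$I_N(A,B)=\{\gamma\in\pi:\ A\cap\gamma B\gamma^{-1}=1\ \text{ and }\ i_N(A,\gamma B\gamma^{-1})=1\}.$$

**Lemma 6.1.** *The set $I_N(A,B)$ is a finite union of double cosets $A\gamma B$. It satisfies*
$$I_N(B,A)=I_N(A,B)^{-1},\qquad I_N(xAx^{-1},yBy^{-1})=x\,I_N(A,B)\,y^{-1}.$$
*If a homeomorphism $N\to N'$ induces $\phi$ on fundamental groups, then $\phi(I_N(A,B))=I_{N'}(\phi A,\phi B)$.*

*Proof.* If $\gamma\in I_N(A,B)$, then the images of $f$ and $\gamma g$ meet, so $\gamma\in A\Sigma B$. The remaining claims follow because the definition is purely topological. ∎

Both constructions below make a high power $\alpha^k$ of a fixed element behave like a new translation. The model is Jørgensen's example of cyclic groups converging to a rank two parabolic group. Anderson and Canary [1] used such limits to change the topology of hyperbolic $3$-manifolds within a homotopy type.

## §7. Non-finiteness for convex-cocompact groups

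We prove 1.4(1), using Klein's combination theorem in the following form [12]. Let $U_1,U_2\subset\partial\mathbb H^n$ be disjoint compact sets with nonempty interiors. Let $\Gamma_1,\Gamma_2$ be convex-cocompact groups such that every nontrivial element of $\Gamma_i$ maps $U_{3-i}$ into the interior of $U_i$. Then $\langle\Gamma_1,\Gamma_2\rangle$ is convex-cocompact and equals $\Gamma_1*\Gamma_2$.

**7.1. Two linked spheres.** Write points of $\mathbb R^{n-1}$ as $(z,x)\in\mathbb C\times\mathbb R^{n-3}$. Let $L$ be the group of translations by $(m+2\pi il,0)$ with $m,l\in\mathbb Z$, and let $\tau$ be the translation by $(1,0)$.

Let $S_B$ be the sphere of radius $\frac14$ about the origin in the hyperplane $\{\operatorname{Im}z=0\}$. Put $p_0=(0,0)$ and $p_1=(1,x_1)$, where $|x_1|=\frac18$. Let $S_A$ be the circle with diameter $[p_0,p_1]$ in the plane spanned by $p_1$ and $(i,0)$.

All $L$-translates of $S_A$ and $S_B$ are pairwise disjoint. Indeed, both spheres lie in $\{|\operatorname{Im}z|<1\}$, so only powers of $\tau$ matter. The spheres $\tau^mS_B$ are disjoint, and the circles $\tau^mS_A$ lie in distinct parallel planes. Finally, $S_A$ meets $\{\operatorname{Im}z=0\}$ only at $p_0$ and $p_1$, and these points lie on no $\tau^mS_B$.

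Let $P_A,P_B\subset\mathbb H^n$ be the totally geodesic subspaces bounded by $S_A,S_B$. Each of $S_B$ and $\tau S_B$ separates $p_0$ from $p_1$ in the hyperplane. Hence $P_A$ meets each of $P_B$ and $\tau P_B$ transversally in one point.

Choose disjoint compact neighborhoods $U_A,U_B$ of $S_A,S_B$, and a compact neighborhood $U$ of $U_A\cup U_B$ that is disjoint from its nontrivial $L$-translates. Let $A$ and $B$ be torsion-free cocompact lattices in the isometry groups of $P_A$ and $P_B$, extended to $\mathbb H^n$.

The complement of $\operatorname{int}U_A$ is a compact subset of the domain of discontinuity of $A$. By residual finiteness, we may pass to a finite index subgroup and assume that every nontrivial element of $A$ maps this complement into $\operatorname{int}U_A$. Do the same for $B$.

**7.2. The groups.** Consider the loxodromic transformations
$$\alpha_k(z,x)=\big(e^{1/k^2+2\pi i/k}(z+k)-k,\ e^{1/k^2}x\big).$$
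Write $j=mk+l$ with $|l|\le k/2$. The multiplier of $\alpha_k^j$ in the variable $z$ is $\exp\big((m+l/k+2\pi il)/k\big)$. If $\alpha_k^jU$ meets $U$, this multiplier is $1+O(1/k)$, so $m$ and $l$ are bounded independently of $k$.

For fixed $m$ and $l$, the maps $\alpha_k^{mk+l}$ converge, uniformly on compact sets, to the translation by $(m+2\pi il,0)$. Hence for large $k$ we have $\alpha_k^jU\cap U=\emptyset$ for all $j\ne0$. Also $\alpha_k^k\to\tau$.

Apply the combination theorem to $A,B$ with the sets $U_A,U_B$. Then apply it to $A*B$ and $\langle\alpha_k\rangle$ with the sets $U_A\cup U_B$ and $\partial\mathbb H^n\setminus\operatorname{int}U$. For large $k$ we obtain a convex-cocompact manifold $N_k$ with fundamental group $\pi=A*B*\langle\alpha\rangle$, where $\alpha$ acts as $\alpha_k$. Transversality is an open condition, so 7.1 shows that $I_{N_k}(A,B)$ contains $1$ and $\alpha^k$.

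**7.3. Telling the manifolds apart.** Let $e:\pi\to\mathbb Z$ kill $A$ and $B$ and send $\alpha$ to $1$. The groups $A$ and $B$ are one-ended. By Kurosh's theorem, every automorphism of $\pi$ permutes their conjugacy classes, and therefore preserves $e$ up to sign.

By 6.1, the set $e(I_{N_k}(A,B))\subset\mathbb Z$ is finite, and its diameter is a homeomorphism invariant of $N_k$. The diameter is at least $k$. So there are infinitely many homeomorphism types among the $N_k$. ∎

## §8. Non-finiteness for groups with no splitting

We prove 1.4(2). Reflection groups of linked necklaces of spheres go back at least to [15].

**8.1. Reflection groups.** Use the upper half-space model of $\mathbb H^4$ with coordinates $(x,y,z,h)$. For $v\in\mathbb Z^3$, let $H_v$ be the hemisphere of radius $1/\sqrt2$ centered at $v$, and let $s_v$ be the reflection in it. Two such hemispheres are orthogonal if their centers are at distance $1$, and are disjoint in $\mathbb H^4$ otherwise.

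By Poincaré's theorem, for $S\subset\mathbb Z^3$ the group $W(S)=\langle s_v:v\in S\rangle$ is the right-angled Coxeter group of the unit-distance graph on $S$. The closed region $D(S)$ above the hemispheres $H_v$, $v\in S$, meets each orbit exactly once.

In the grid with vertex set $10\mathbb Z^3$, choose disjoint rectangles $c,c''$ such that $c''$ crosses the flat disc bounded by $c$ exactly once, transversally. Let $M$ be a large multiple of $10$. Let $\alpha,\tau$ be the translations by $(M,0,0)$ and $(0,M,0)$, and put $L=\langle\alpha,\tau\rangle$ and $c'=\tau^{-1}c''$.

Choose paths in the grid from $c$ to $c'$ and from $c$ to $\alpha c$. We require their projections to $\mathbb R^3/L$ to be embedded and disjoint, and to meet the projections of the rectangles only at their endpoints. This is possible for large $M$. Let $G$ be the union of the $\langle\alpha\rangle$-translates of $c$, $c'$ and the two paths. Then $G$ is connected, and the sets $\tau^jG$ are pairwise disjoint.

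Let $S$ be the set of integer points in the $2\times2\times2$ boxes centered at the integer points of $G$. Put
$$\hat S=\bigcup_j\tau^jS,\qquad \Pi=W(S)\rtimes\langle\alpha\rangle,\qquad \hat\Gamma=W(\hat S)\rtimes L .$$
The sets $\tau^jS$ are at distance at least $8$ from one another, so $\hat\Gamma=\Pi*_{\langle\alpha\rangle}L$. Hence there is a retraction $q_k:\hat\Gamma\to\Pi$ with $q_k(\tau)=\alpha^k$. Its kernel $K_k$ is the normal closure of $\tau\alpha^{-k}$.

Map $\hat\Gamma$ onto $(\mathbb Z/2)^2$ by killing $L$ and sending $s_v$ to one of the two basis vectors, according to the parity of the coordinate sum of $v$. Every finite subgroup is conjugate into some $\langle s_v,s_w\rangle$ with $|v-w|=1$. So the kernel $\Gamma$ is torsion-free. Put $\pi=\Gamma\cap\Pi$. Then $q_k$ identifies $\Gamma/K_k$ with $\pi$.

**Lemma 8.2.** *The group $\pi$ has a finite $K(\pi,1)$, is not virtually nilpotent, and does not split over a virtually nilpotent group. The group $\operatorname{Out}(\pi)$ is finite.*

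*Proof.* The group $\Pi$ has the finite-sided fundamental polyhedron $D(S)\cap\{0\le x\le M\}$. So $\pi$ is geometrically finite, and $\mathbb H^4/\pi$ is the interior of a compact manifold [9], [10].

Let $Q$ be the vertex set of a unit cube in one of the boxes. The group $W(Q)$ preserves the hemisphere of radius $\frac12$ about the center of the cube. It acts there as the reflection group of the regular ideal octahedron. Thus for $\gamma\in\Pi$, the group $\pi\cap\gamma W(Q)\gamma^{-1}$ is the fundamental group of a finite volume hyperbolic $3$-manifold. It is not virtually nilpotent, and it does not split over a virtually nilpotent group [5, Lemma 1.2].

Let $\pi$ act on a tree without inversions and with virtually nilpotent edge stabilizers. Then $\pi\cap\gamma W(Q)\gamma^{-1}$ fixes a unique vertex $x(\gamma,Q)$. We claim that this vertex does not depend on $Q$.

Consider four cubes $Q_1,\dots,Q_4$ around a common edge. Consecutive cubes share a square $F_i$, and $W(F_i)$ is a rank two parabolic group fixing the center of $F_i$. Suppose the four vertices $x(\gamma,Q_i)$ are not all equal. Then some edge of the tree lies on two of the four segments joining consecutive ones. Its stabilizer contains finite index subgroups of two of the groups $\gamma W(F_i)\gamma^{-1}$. These parabolic groups have different fixed points, so the stabilizer contains a nonabelian free group. This is a contradiction.

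It follows that all eight cubes of a box give the same vertex. Boxes with adjacent centers share cubes, and $G$ is connected. This proves the claim, so we may write $x(\gamma)$.

Taking $Q\ni v$ shows that $x(\gamma s_v)=x(\gamma)$ for $v\in S$. Since $\alpha$ permutes the cubes, $x(\gamma\alpha)=x(\gamma)$. So $x$ is constant on $\Pi$. For $\gamma\in\pi$ we have $\gamma x(1)=x(\gamma)$, so $\pi$ fixes a vertex. Hence $\pi$ does not split over a virtually nilpotent group.

Finally, $\pi$ is non-elementary and hyperbolic relative to virtually abelian subgroups. By [6], such a group with infinite outer automorphism group splits over a slender subgroup, that is, one whose subgroups are all finitely generated. Slender discrete groups of hyperbolic isometries are virtually abelian. So $\operatorname{Out}(\pi)$ is finite. ∎

**8.3. The manifolds.** For large $R$, the region $O=\{z^2+h^2>R^2\}$ lies in the interior of $D(\hat S)$. Its stabilizer in $\hat\Gamma$ is $L$, and its other translates are disjoint from it. So $\mathbb H^4/\Gamma$ contains four disjoint copies of $O/L$. Each is a warped product $C\times\mathbb R$ with metric $\cosh^2\!\rho\,g_C+d\rho^2$, where $C=\{z=0,\ h>R\}/L$ is a three-dimensional cusp.

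We replace $C$ by a solid torus with meridian $\tau\alpha^{-k}$, using the Gromov–Thurston construction (see [8]). The metric is
$$dr^2+f^2d\theta^2+g^2d\lambda^2,\qquad f=\tfrac12(e^r-\chi e^{-r}),\quad g=\tfrac12(e^r+\chi e^{-r}),\qquad 0\le r\le r_k .$$
Here $\chi$ is a fixed cutoff function of $r-r_k$, equal to $1$ for $r\le r_k-2$ and to $0$ for $r\ge r_k-1$. The radius $r_k$ and the screw motion by which we divide are chosen so that the boundary is isometric to $\partial C$, with the $\theta$-circle in the class $\tau\alpha^{-k}$. In particular $r_k\to\infty$.

The curvature operator is diagonal, with eigenvalues $-f''/f$, $-g''/g$ and $-f'g'/(fg)$. These are all $-1+O(e^{-2r_k})$. Warping with $\cosh\rho$ preserves this estimate.

Fill all four copies in this way. We get a complete $4$-manifold $N_k$ whose curvatures tend uniformly to $-1$ as $k\to\infty$. By van Kampen's theorem, $\pi_1(N_k)=\Gamma/K_k=\pi$. Thus $N_k\in\mathcal M_{-1-\epsilon,-1,\pi,4}$ for large $k$. The universal cover of $N_k$ contains $X^\circ/K_k$, where $X^\circ=\mathbb H^4\setminus\hat\Gamma O$.

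**8.4. Telling the manifolds apart.** Regard $c,c',c''$ also as sets of integer points. They are induced cycles of length greater than four in the unit-distance graph. So $A=\pi\cap W(c)$ and $B=\pi\cap W(c')$ are closed surface groups.

The retraction $q_k$ maps $W(c'')$ isomorphically onto $W(\alpha^kc')$. This group meets $W(c)$ trivially, because the two cycles are disjoint. We claim that $\alpha^k\in I_{N_k}(A,B)$.

Lift $c$ vertically to a loop in $\partial D(\hat S)$. This loop runs in cyclic order through the walls $H_v$, $v\in c$, and meets no other walls. Span it by a disc $\Delta$ consisting of a vertical annulus up to height $2$ and a flat rectangle at height $2$. Construct $\Delta''$ from $c''$ in the same way, using height $3$.

The two discs meet in exactly one point. The intersection is transverse and lies in the interior of $D(\hat S)$. For $M$ and $R$ large, $\Delta\cup\Delta''$ misses $O$ and misses its own nontrivial $L$-translates.

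Reflecting the discs by $W(c)$ and $W(c'')$ gives two planes in $X^\circ$. Their projections to $X^\circ/K_k$ are equivariant maps for $A$ and $\alpha^kB\alpha^{-k}$. A coincidence between them means that
$$w''p''=\kappa wp\quad\text{with}\quad p\in\Delta,\ \ p''\in\Delta'',\ \ w\in W(c),\ \ w''\in W(c''),\ \ \kappa\in K_k .$$
Since $D(\hat S)$ meets each $W(\hat S)$-orbit once, we get $p''\in Lp$. Hence $p=p''$ is the intersection point of the discs. Its stabilizer in $\hat\Gamma$ is trivial, so $w''=\kappa w$. Applying $q_k$ gives $w=q_k(w'')\in W(c)\cap W(\alpha^kc')=1$, and then $w''=1$. So there is exactly one coincidence, and it is transverse. This proves the claim.

Suppose that infinitely many $N_k$ are homeomorphic. Since $\operatorname{Out}(\pi)$ is finite, infinitely many of them are homeomorphic by maps inducing the identity of $\pi$. By 6.1, these manifolds have the same set $I_{N_k}(A,B)$. Its image under the projection $\Pi\to\langle\alpha\rangle$ is finite, because this projection kills $A$ and $B$. But the image contains $\alpha^k$ for infinitely many $k$. This contradiction completes the proof of 1.4(2). ∎
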